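\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\ew}{\mathbb{E}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\Gr}{\mathfrak{G}}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title{Stationary harmonic functions on groups of intermediate growth}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A random harmonic function on a group is called stationary if its law is invariant under translations. On $\Z^d$ such functions are constant, while nonconstant ones exist on every Cayley graph with nontrivial Poisson boundary. We show that subexponential growth does not force constancy. We construct groups of intermediate growth on which every Cayley graph carries an almost surely nonconstant stationary harmonic function. One of these groups has the same growth exponent as the first Grigorchuk group. On another the function has finite moments of all orders $p<1$, and this range cannot be enlarged on any group.
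\end{abstract}
{\bfseries Keywords:} harmonic functions, intermediate growth, random fields, Schreier graphs, strict stationarity.

\section{Introduction}

Let $G$ be a finitely generated group with identity $e$, and let $\mu$ be a symmetric probability measure on $G$ whose support is finite and generates $G$. We call such a $\mu$ a \emph{step distribution}. A real-valued random field $(h(g))_{g\in G}$ is a \emph{stationary $\mu$-harmonic function} if almost surely
\begin{equation}\label{harm}
h(g)=\sum_{s\in G}\mu(s)\,h(gs),\qquad g\in G,
\end{equation}
and if $(h(kg))_{g\in G}$ has the same law as $(h(g))_{g\in G}$ for every $k\in G$. No moment condition is imposed. When $\mu$ is uniform on a generating set, \eqref{harm} is the mean value property on the corresponding Cayley graph.

The question of when such a field has to be constant goes back to the work of Levine, Murugan, Peres and Ugurcan \cite{LMPU} on the divisible sandpile. Holroyd, Levine and Murugan \cite{HLM} found nonconstant examples on every Cayley graph with nontrivial Poisson boundary; we quote their unpublished result from \cite{BR}. All these graphs have exponential growth, see \cite{KV}. In the other direction, constancy on $\Z^2$ follows from the Liouville theorem of Buhovsky, Logunov, Malinnikova and Sodin \cite{BLMS}, and on periodic planar graphs from that of Bou-Rabee, Cooperman and Ganguly \cite{BCG}. Recently Bou-Rabee \cite{BR} proved constancy on $\Z^d$ and on all $\Z^d$-periodic networks, in every dimension. He also gave nonconstant examples for certain random conductances, but these networks are not Cayley graphs. This leaves open whether constancy holds on all groups of subexponential growth, as it does for bounded harmonic functions.

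In this article we show that it does not. We construct groups of intermediate growth which carry an almost surely nonconstant stationary $\mu$-harmonic function for \emph{every} step distribution $\mu$. In Theorem \ref{main1} the group has growth $\exp(m^{\alpha+o(1)})$, where $\alpha=0.7674\ldots$ is the growth exponent of the first Grigorchuk group. In Theorem \ref{main2} the field satisfies $\PP(|h(e)|>t)\le Ct^{-1}(\log t)^9$, whereas an integrable stationary harmonic function is always constant.

Our fields are limits of electrical potentials on large finite Schreier graphs, seen from a uniformly chosen vertex. Each graph consists of two ternary trees glued along their leaves, with edges replaced by paths that become longer towards the two roots. A current passed from root to root produces values of order one near the leaves, where most vertices lie. Two difficulties arise. The paths have to be short enough to hold few vertices, yet long enough to keep the growth of the acting group subexponential. Moreover, a general step distribution does not respect the symmetry of the trees, so the current is not split evenly at the branch points.

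Several ingredients are borrowed. The paths are Schreier graphs of Grigorchuk's group \cite{Gri}. Estimating growth by counting traverses of such paths is the method of Nekrashevych \cite{Nek} and of Bartholdi, Nekrashevych and Zheng \cite{BNZ}. Spacing finite structures far apart along these paths to keep the growth small is an idea used by Kassabov and Pak \cite{KP} and by Bartholdi and Erschler \cite{BE}. Groups defined by tree-like Schreier graphs with long edges appear in Kotowski and Vir\'ag \cite{KoV}, and the view of a large tree from its leaves is the canopy tree of Aizenman and Warzel \cite{AW}.

The groups are defined in Section 2, where we also estimate their growth. Section 3 contains the construction of the harmonic functions. In Section 4 we make two explicit choices of the path lengths and obtain the main theorems.

Groups act on the right. We write $V=\{1,b,c,d\}$ for the Klein four-group and $S=\{a,b,c,d\}$, where $a$ is a further involution. For a group $G$ generated by $S$, the number of elements of word length at most $m$ is $\gamma_G(m)$. The oscillation of a function is $\osc_Af=\max_Af-\min_Af$. Let $\eta=0.8105\ldots$ be the real root of $X^3+X^2+X=2$, and put
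\[
\beta=\log_2(1/\eta)=0.303\ldots,\qquad \alpha=\frac1{1+\beta}=0.7674\ldots.
\]
The letter $C$ denotes positive constants which may change from line to line. They may depend on the group and on $\mu$, but on nothing else.

\section{Groups acting on diamond graphs}

In this section we define a family of groups through their actions on finite graphs, and we bound their growth from both sides.

\begin{defi}
A \emph{labelled graph} is a finite set $X$ with a subset of \emph{ports}, an involution $a$ of $X$, and an action of $V$ on the vertices which are not ports. A vertex $x$ is joined to $xs$, $s\in S$, whenever $xs$ is defined. Distances refer to this graph structure.
\end{defi}

Let $\theta$ be the automorphism $b\mapsto c\mapsto d\mapsto b$ of $V$. Put $\pi(b)=\pi(c)=a$, and let $\pi(1)$ and $\pi(d)$ be the empty word. The first Grigorchuk group $\Gr$ is generated by $S$, acting on finite binary strings by
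\begin{equation}\label{grig}
(0x)a=1x,\quad (1x)a=0x,\quad (0x)v=0\,(x\pi(v)),\quad (1x)v=1\,(x\theta(v)),\qquad v\in V.
\end{equation}
For $n\ge1$ the strings $1^n$ and $1^{n-1}0$ are fixed by $V$. Declaring them to be ports turns $\{0,1\}^n$ into a labelled graph $P_n$.

A \emph{link} is a $V$-orbit with two elements. There are three kinds of links, according to which of $b,c,d$ acts trivially. The graph $P_1$ is a single $a$-edge, and $P_{n+1}$ consists of two copies of $P_n$ joined end to end by a link; see \cite[Section 4.1]{BNZ}. Hence $P_n$ is a path with $2^n$ vertices, apart from loops and multiple edges. Its ends are the ports, and its reflection preserves the labels. For $k\le n$, the graph $P_n$ is a chain of copies of $P_k$ joined by links.

\begin{defi}
Let $w=s_1\cdots s_m$ be a word in $S$ and let $n\ge2$. A \emph{traverse} of $P_n$ is a pair $0\le i<k\le m$ such that the path which starts at a port at time $i$ and reads $s_{i+1},\ldots,s_k$ is at the other port at time $k$, and is at no port in between. By symmetry it does not matter at which port the path starts. The number of traverses is denoted by $T_n(w)$.
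\end{defi}

The next estimate is in substance contained in \cite[Section 4.1]{BNZ}. We give a proof based on the weights of Bartholdi \cite{Bar}.

\begin{lemma}\label{trav}
For every word $w$ of length $m$ and every $n\ge2$ we have $T_n(w)\le4\eta^nm$.
\end{lemma}

\begin{proof}
A traverse begins and ends with the letter $a$, and it is determined by its beginning. We may therefore discard the letters before the first and after the last $a$, and multiply out the letters between consecutive $a$'s. Thus we assume $w=av_1a\cdots v_{k-1}a$ with $v_i\in V$, where $v_i=1$ is allowed. Define
\[
\omega(a)=1-\eta^3,\quad \omega(b)=\eta^3,\quad \omega(c)=1-\eta^2,\quad \omega(d)=1-\eta,\quad\omega(1)=0,
\]
and $\|w\|=\sum_{i=1}^{k-1}(\omega(a)+\omega(v_i))$. Words with fewer than two $a$'s get $\|w\|=0$. Clearly $\|w\|\le m$. Since $\omega(b)=\omega(c)+\omega(d)$, the weight $\omega$ is subadditive on $V$. The equation for $\eta$ gives
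\begin{equation}\label{weights}
\omega(a)\mathbf 1_{\{b,c\}}(v)+\omega(\theta(v))\le\eta\,\big(\omega(a)+\omega(v)\big),\qquad v\in V,
\end{equation}
with equality for $v\ne1$. Consider the two words
\[
w^0=\pi(v_1)\theta(v_2)\pi(v_3)\cdots,\qquad w^1=\theta(v_1)\pi(v_2)\theta(v_3)\cdots.
\]
Each $v_i$ contributes $\pi(v_i)$ to one of them and $\theta(v_i)$ to the other. Subadditivity and \eqref{weights} therefore yield $\|w^0\|+\|w^1\|\le\eta\|w\|$.

The ports of $P_{n+1}$ are the strings $1z$, where $z$ is a port of $P_n$. Take a traverse of $P_{n+1}$ from $1z$ which begins with the $a$ preceding $v_i$, and delete the first digit of every vertex on it. By \eqref{grig} we obtain a path from $z$ which reads $\pi(v_i)\theta(v_{i+1})\cdots$, a subword of $w^0$ or $w^1$. Here $\pi(v_i)=a$, since otherwise the traverse would return to $1z$. The new path can enter a port of $P_n$ only by a letter $\pi(v_l)=a$. When this happens, the next $a$ of $w$ takes the original path to the corresponding port of $P_{n+1}$. So the new path is a traverse of $P_n$, and its first letter determines $i$. This proves
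\[
T_{n+1}(w)\le T_n(w^0)+T_n(w^1).
\]
Since $T_2(w)\le k-1\le\|w\|/\omega(a)$, induction gives $T_n(w)\le\eta^{n-2}\|w\|/\omega(a)$. Finally, $\eta^{-2}/\omega(a)<4$.
\end{proof}

We can now introduce the graphs and the groups.

\begin{defi}\label{diamond}
A nondecreasing sequence of integers $n_j\ge2$, $j\ge1$, is \emph{admissible} if the lengths $\ell_j=2^{n_j}$ satisfy
\begin{equation}\label{adm}
\sum_{j\ge1}\ell_j3^{-j}<\infty\qquad\text{and}\qquad\sum_{j\ge1}\ell_j^{-1}<\infty.
\end{equation}
Given such a sequence, we define labelled graphs $H_j$, each with a north and a south port. Let $H_0=P_1$. For $j\ge1$ take three copies of $H_{j-1}$ and two copies of $P_{n_j}$, the north and south \emph{corridors of height $j$}. Make one end $x$ of the north corridor and the north ports of the three copies into a free $V$-orbit, with $xb$, $xc$, $xd$ lying in the first, second and third copy. This orbit is the north \emph{junction of height $j$}. Form the south junction in the same way. The two remaining ends of the corridors are the ports of $H_j$.

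Let $D_j$ be $H_j$ with $V$ acting trivially on both ports. The \emph{diamond group} of $(n_j)$ is the permutation group of $\bigsqcup_{j\ge0}D_j$ generated by $S$.
\end{defi}

A diamond group $G$ is residually finite by construction, and it acts transitively on each $D_j$. By a copy of $H_j$ in $H_N$ we always mean one of the $3^{N-j}$ copies arising from the recursion. The graph $H_N$ splits into a north and a south half, which are joined only by the $a$-edges of the copies of $H_0$. There is a label-preserving involution $\sigma$ which exchanges the two halves and restricts to the corresponding involution on every copy of $H_j$.

From $|H_j|=3|H_{j-1}|+2\ell_j$ and \eqref{adm} we get
\begin{equation}\label{size}
2\cdot3^j\le|H_j|\le C3^j,\qquad \ell_j\le C3^j.
\end{equation}
Put
\[
L_j=1+2\sum_{i\le j}\ell_i,\qquad \varepsilon_j=\sum_{i>j}\ell_i3^{-i}.
\]
Then $L_j$ is the distance between the ports of $H_j$, and $\varepsilon_j\to0$. For $j\le N$, exactly $2\sum_{j<i\le N}3^{N-i}\ell_i$ vertices of $H_N$ lie outside the copies of $H_j$. By \eqref{size}, these form a proportion of at most $\varepsilon_j$.

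\begin{lemma}\label{quot}
Every diamond group $G$ has $\Gr$ as a quotient. In particular $\gamma_G\ge\gamma_\Gr$.
\end{lemma}

\begin{proof}
Let $w$ be a word of length $m$ which is trivial in $G$, and let $y\in\{0,1\}^k$. Since $n_j\to\infty$, we can choose $j$ with $2^{n_j-k}>2(m+1)$. Then some vertex $x$ of $P_{n_j}$ with prefix $y$ has distance greater than $m$ from both ports. View $x$ as a vertex of a corridor of $D_j$. The path reading $w$ from $x$ stays in this corridor, where the generators act by \eqref{grig}. Thus $w$, as an element of $\Gr$, fixes $x$ and hence $y$. So $w$ is trivial in $\Gr$.
\end{proof}

For the upper bound we encode a group element by a table which records how one traverse leads to the next.

\begin{theorem}\label{growth}
Let $G$ be a diamond group. For all $J,m\ge1$,
\[
\log\gamma_G(m)\le CM\log M,\qquad\text{where }M=3^J+\eta^{n_J}m.
\]
\end{theorem}

\begin{proof}
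Put $n=n_J$. Every corridor of height at least $J$ is a chain of copies of $P_n$, which we call \emph{blocks}. Delete from the graphs $D_N$, $N\ge0$, all vertices of blocks except their ends. We call the components of the remainder \emph{nodes}, and the ends of blocks \emph{gates}. Every node is one of the following:
\begin{itemize}
\item a link between two blocks;
\item a junction of height greater than $J$;
\item one of the two ports of some $H_N$ with $N\ge J$;
\item three copies of $H_{J-1}$ together with their two junctions of height $J$;
\item a whole graph $D_N$ with $N<J$.
\end{itemize}
Choose one model node in each isomorphism class. The models have $13$ gates in total. Attach a new copy of $P_n$ by one end to each of these gates, and regard the far ends as ports. Let $\cX$ be the disjoint union of the resulting labelled graphs. By \eqref{size} we have $|\cX|\le C3^J$.

For every node of every $D_N$, fix a label-preserving map from the corresponding component of $\cX$ onto this node and its adjacent blocks. Each vertex of $D_N$ is the image of a non-port vertex under one of these maps, and ports are mapped to gates. None of these choices depends on a word.

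Now let $w$ be a word of length at most $m$. Let $K=\{k_1<\cdots<k_r\}$ consist of the final times of all traverses of $P_n$, together with the first times at which the paths started at time $0$ from the non-port vertices of $P_n$ hit a port. By Lemma \ref{trav} and \eqref{size},
\[
r\le T_n(w)+\ell_J\le CM.
\]
Consider a path in $\cX$ which reads the remaining letters of $w$, and which starts either from a non-port vertex at time $0$ or from a gate at a time $k_i$. If it ever hits a port, then the first such time belongs to $K$. Indeed, if the path has previously visited the gate of the block containing this port, then its part after the last such visit is a traverse. Otherwise the path started inside that block at time $0$.

The \emph{table} of $w$ has one entry for each non-port vertex of $\cX$, and one entry for each pair consisting of a gate of $\cX$ and an index $i\le r$. If the corresponding path hits a port, the entry records the first port hit and the index $i'$ of the hitting time $k_{i'}$. Otherwise it records the final vertex of the path. The times themselves are not recorded.

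The table determines $xw$ for every $x\in D_N$. To see this, lift $x$ to a non-port vertex of $\cX$ and look up its entry. If the entry is a final vertex, its image is $xw$. If it is a port and an index $i'$, then the path of $x$ is at a known gate of $D_N$ at time $k_{i'}$. We lift this gate to the model of its own node, look up the entry with index $i'$, and repeat. The indices increase strictly, so the procedure ends with $xw$.

A table has at most $|\cX|+13r\le CM$ entries, each with at most $|\cX|(r+1)\le CM^2$ possible values. Summing over $r\le CM$, we find at most $\exp(CM\log M)$ tables, and this bounds $\gamma_G(m)$.
\end{proof}

\begin{corollary}\label{inter}
If $j\eta^{n_j}\to0$, then the diamond group has intermediate growth.
\end{corollary}

\begin{proof}
For $m=\lceil3^J\eta^{-n_J}\rceil$, Theorem \ref{growth} gives $m^{-1}\log\gamma_G(m)\le CJ\eta^{n_J}$. As $\gamma_G$ is submultiplicative,
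\[
\lim_m m^{-1}\log\gamma_G(m)=\inf_m m^{-1}\log\gamma_G(m)=0.
\]
The growth is superpolynomial by Lemma \ref{quot}, since this is true of $\Gr$, see \cite{Gri}.
\end{proof}

\section{Nonconstant stationary solutions}

Throughout this section $G$ is a diamond group and $\mu$ is a step distribution on $G$. We shall solve \eqref{harm} on $D_N$ away from the ports and let $N\to\infty$. For the uniform measure on $S$, a current of strength $3^N$ through $H_N$ sends exactly $3^j$ through each copy of $H_j$, by symmetry. Our task is to show that this remains true up to a bounded factor for every $\mu$. The facts on finite electrical networks that we use, the maximum principle and Dirichlet's principle, can be found in \cite[Chapter 2]{LP}.

Choose $\rho\ge1$ such that every element of the support of $\mu$ has word length at most $\rho$, and every element of $S$ is a product of at most $\rho$ elements of the support. For distinct $x,y\in D_N$ let
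\[
p(x,y)=\mu(\{g\in G:xg=y\}).
\]
These conductances are symmetric, and $\sum_yp(x,y)\le1$. Their nonzero values are at least $\mu_0$, the smallest positive value of $\mu$.

Fix $j_1\ge1$ with $\ell_{j_1}\ge8\rho^2$, and let $j\ge j_1$. The \emph{collars} $A_j^+$ and $A_j^-$ are the sets of vertices of $H_j$ at distance less than $\rho$ from the north and the south port. Let $U_j$ be the rest of $H_j$. A word of length at most $\rho$ can be read within $H_j$ from every $x\in U_j$. Hence the conductances at such an $x$ are the same in all copies of $H_j$ in all $D_N$.

\begin{defi}
The \emph{network} on $H_j$ has as edges the pairs $\{x,y\}$ with $p(x,y)>0$ and at least one vertex in $U_j$. Its energy form is
\[
\cE(f,g)=\sum_{\{x,y\}}p(x,y)(f(x)-f(y))(g(x)-g(y)),\qquad \cE(f)=\cE(f,f).
\]
A function $u$ on $H_j$ is \emph{harmonic} if $\sum_yp(x,y)(u(x)-u(y))=0$ for all $x\in U_j$, and it is \emph{odd} if $u\circ\sigma=-u$. For an odd harmonic $u$ we define the \emph{current} and the \emph{boundary oscillation} by
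\[
I(u)=\sum_{x\text{ north},\ y\text{ south}}p(x,y)(u(x)-u(y)),\qquad \delta(u)=\osc_{A_j^+}u.
\]
\end{defi}

All sums here and below run over edges of the network. Since the support of $\mu$ generates $G$, every vertex of $U_j$ is connected to a collar in the network. So there is a unique harmonic function $\varphi_j$ equal to $\pm1$ on $A_j^\pm$. It is odd, and $|\varphi_j|\le1$. Define
\[
q_j(x)=\sum_yp(x,y)(1-\varphi_j(y))\ge0\quad(x\in A_j^+),\qquad \kappa_j=\sum_{x\in A_j^+}q_j(x).
\]

We also need a cutoff function. Let $\chi$ be the function of the distance to the nearer port which vanishes up to distance $\ell_j/4$, equals $1$ from distance $\ell_j/2$ on, and is linear in between. It vanishes on the collars. It changes by at most $4\rho/\ell_j$ along an edge of the network, and it equals $1$ outside the two corridors of height $j$. Therefore
\begin{equation}\label{cut}
\cE(\chi)\le C/\ell_j.
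\end{equation}

\begin{lemma}\label{net}
Let $j\ge j_1$.
\begin{enumerate}
\item[(i)] Every edge of the network satisfies $p(x,y)|\varphi_j(x)-\varphi_j(y)|\le\kappa_j$.
\item[(ii)] We have $(CL_j)^{-1}\le\kappa_j\le C/\ell_j$.
\item[(iii)] If $u$ is odd and harmonic, then $I(u)=\kappa_j\bar u$, where $\bar u=\kappa_j^{-1}\sum_{x\in A_j^+}q_j(x)u(x)$ is a weighted average of $u$ over $A_j^+$.
\end{enumerate}
\end{lemma}

\begin{proof}
Summation by parts gives, for every function $f$,
\begin{equation}\label{parts}
\cE(f,\varphi_j)=\sum_{x\in A_j^+}q_j(x)\big(f(x)-f(\sigma x)\big).
\end{equation}

(i) Suppose $\varphi_j(x)>\varphi_j(y)$, and let $f$ be the indicator of $\{\varphi_j\ge\varphi_j(x)\}$. This set contains $A_j^+$ and misses $A_j^-$, so $\cE(f,\varphi_j)=\kappa_j$. All terms of this sum are nonnegative, and one of them is $p(x,y)(\varphi_j(x)-\varphi_j(y))$.

(ii) Let $\sgn$ be $1$ on the north half and $-1$ on the south half. On an edge joining the two halves, $\chi$ equals $1$ at both ends. By \eqref{parts}, Dirichlet's principle and \eqref{cut},
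\[
2\kappa_j=\cE(\varphi_j)\le\cE\big((1-\chi)\sgn\big)=\cE(\chi)\le C/\ell_j.
\]
The ports are joined in $D_j$ by a path of at most $\rho L_j$ steps of positive conductance. Its part between the last visit to $A_j^+$ before reaching $A_j^-$ and the first visit to $A_j^-$ lies in the network. Hence (i) gives $2\le\rho L_j\kappa_j/\mu_0$.

(iii) The function $\sgn-\varphi_j$ vanishes on the collars and $u$ is harmonic. So $2I(u)=\cE(u,\sgn)=\cE(u,\varphi_j)$, and \eqref{parts} applies.
\end{proof}

For $j>j_1$, let $Z_j\subset H_j$ be the union of the north junction of height $j$ and the north collars of the three copies of $H_{j-1}$. The long corridor shields this set from the irregularity of the boundary values, as the next lemma shows.

\begin{lemma}\label{shield}
There is a constant $K_0$ such that, for all $j>j_1$ and all odd harmonic $u$ on $H_j$,
\[
\osc_{Z_j}u\le K_0\big(|I(u)|+\ell_j^{-1/2}\delta(u)\big).
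\]
\end{lemma}

\begin{proof}
Any two points of $Z_j$ are joined within $Z_j$ by at most $2\rho$ steps from $S$. Replace each step by at most $\rho$ steps from the support of $\mu$. The new path stays within distance $\rho^2$ of $Z_j$, hence at distance at least $\ell_j-1-\rho^2\ge\ell_j/2$ from the ports. So it consists of at most $2\rho^2$ edges of the network, and $\chi=1$ along it. It suffices to bound the increment of $u$ along one such edge $\{x,y\}$.

Write $u=\bar u\varphi_j+\psi$. By Lemma \ref{net}, the increment of the first term is at most $|I(u)|/\mu_0$. The function $\psi$ is odd and harmonic, with $|\psi|\le\delta(u)$ on the collars and hence everywhere. As $\chi^2\psi$ vanishes on the collars, $\cE(\psi,\chi^2\psi)=0$. Expanding this identity gives the Caccioppoli estimate
\[
\cE(\chi\psi)=\sum_{\{x',y'\}}p(x',y')\psi(x')\psi(y')\big(\chi(x')-\chi(y')\big)^2\le\delta(u)^2\,\cE(\chi).
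\]
Since $\chi(x)=\chi(y)=1$, we conclude from \eqref{cut} that $\mu_0(\psi(x)-\psi(y))^2\le C\delta(u)^2/\ell_j$.
\end{proof}

Call an odd harmonic function $u$ on $H_j$ \emph{balanced} if $I(u)>0$ and $\delta(u)\le8K_0I(u)$. This property is inherited by the three sub-diamonds, and the current divides almost equally among them.

\begin{lemma}\label{split}
There are $j_0\ge j_1$ and $K_1>0$, with $K_1/\ell_{j_0}\le1/12$, such that the following holds for $j>j_0$. If $u$ is balanced on $H_j$, then its restrictions $u_1,u_2,u_3$ to the three copies of $H_{j-1}$ are balanced, and
\[
\left|\frac{I(u_i)}{I(u)}-\frac13\right|\le\frac{K_1}{\ell_{j-1}},\qquad i=1,2,3.
\]
\end{lemma}

\begin{proof}
Let $j>j_1$. The restrictions are odd and harmonic. An edge of the network between the two halves comes from a path of length at most $\rho$ which passes through a copy of $H_0$. Its ends therefore lie in one copy of $H_{j-1}$, at distance at least $\ell_{j-1}-\rho\ge\rho$ from the ports of that copy. Consequently
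\begin{equation}\label{kirch}
I(u)=I(u_1)+I(u_2)+I(u_3).
\end{equation}
If $\ell_j\ge64K_0^2$, Lemma \ref{shield} gives $\osc_{Z_j}u\le2K_0I(u)$. Each $\bar u_i$ is an average of values of $u$ on $Z_j$. So Lemma \ref{net} yields
\[
|I(u_i)-I(u_k)|=\kappa_{j-1}|\bar u_i-\bar u_k|\le K_1I(u)/\ell_{j-1},
\]
with $K_1$ independent of $j$. Together with \eqref{kirch} this is the asserted estimate. Now choose $j_0\ge j_1$ with $\ell_{j_0}\ge\max(64K_0^2,12K_1)$. For $j>j_0$ we obtain $I(u_i)\ge I(u)/4>0$, and hence
\[
\delta(u_i)\le\osc_{Z_j}u\le2K_0I(u)\le8K_0I(u_i).\qedhere
\]
\end{proof}

We are now in a position to pass to the limit.

\begin{theorem}\label{exist}
Let $G$ be a diamond group and $\mu$ a step distribution on $G$. Then there is a stationary $\mu$-harmonic function $h$ which is almost surely nonconstant. For some constant $C_1$ it satisfies
\begin{equation}\label{tail}
\PP\big(|h(e)|>C_13^jL_j\big)\le\varepsilon_j,\qquad j\ge j_0.
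\end{equation}
\end{theorem}

\begin{proof}
For $N\ge j_0$ let $f_N=3^N\varphi_N/\kappa_N$. This function is balanced on $H_N$, with current $3^N$ and boundary oscillation $0$. Let $j_0\le j\le N$, and let $u$ be the restriction of $f_N$ to a copy $Q$ of $H_j$. Repeated use of Lemma \ref{split} shows that $u$ is balanced and that
\[
I(u)=3^j\prod_{i=j}^{N-1}(1+\tau_i),\qquad|\tau_i|\le 3K_1/\ell_i\le1/4.
\]
Since $\sum_i\ell_i^{-1}<\infty$, we get $C^{-1}3^j\le I(u)\le C3^j$, uniformly in $N$, $j$ and $Q$. By the maximum principle and Lemma \ref{net},
\begin{equation}\label{upper}
\max_Q|f_N|\le\bar u+\delta(u)\le(\kappa_j^{-1}+8K_0)I(u)\le C_13^jL_j.
\end{equation}
Since $u$ is odd, there is also a constant $C_2>0$, independent of $N$, $j$ and $Q$, with
\begin{equation}\label{lower}
\osc_Qf_N\ge2\bar u=2I(u)/\kappa_j\ge C_2.
\end{equation}

Let $x_N$ be uniformly distributed on $D_N$, and define
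\[
h_N(g)=f_N(x_Ng),\qquad g\in G.
\]
For each $k\in G$ the vertex $x_Nk$ is again uniform, so the law of $h_N$ is invariant under left translations. The vertex $x_N$ lies in a copy of $H_j$ with probability at least $1-\varepsilon_j$. By \eqref{upper}, the field $h_N$ therefore satisfies \eqref{tail} for $j_0\le j\le N$. For $j>N$ the probability in \eqref{tail} is zero, by \eqref{upper} with $Q=H_N$. Hence the laws of the $h_N$ are tight on $\R^G$. Let $h$ be a subsequential limit in distribution. Its law is invariant, and it satisfies \eqref{tail} because that event is open.

For fixed $g$, the field $h_N$ satisfies \eqref{harm} at $g$ unless $x_Ng$ lies in a collar of $H_N$. This has probability $2\rho/|D_N|\to0$. Equation \eqref{harm} at $g$ defines a closed subset of $\R^G$, so $h$ satisfies it almost surely, and then for all $g$ simultaneously.

Finally, fix $j\ge j_0$ and let $B_j\subset G$ be the ball of radius $|H_j|$ around $e$. If $x_N$ lies in a copy $Q$ of $H_j$, then $Q\subset x_NB_j$. So \eqref{lower} gives $\PP(\osc_{B_j}h_N\ge C_2)\ge1-\varepsilon_j$ for $N\ge j$. This event is closed, and the same bound holds for $h$. Letting $j\to\infty$, we see that $h$ is almost surely nonconstant.
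\end{proof}

\section{Two explicit groups}

So far the lengths of the corridors have been left free. Long corridors make the group small, and short corridors make the tails of $h$ light. In this section we treat one example of each kind.

For the first we use the theorem of Erschler and Zheng \cite{EZ}, which states that $\log\log\gamma_\Gr(m)/\log m\to\alpha$ as $m\to\infty$.

\begin{theorem}\label{main1}
There is a residually finite group $G$, generated by four involutions, with the following properties.
\begin{enumerate}
\item[(i)] As $m\to\infty$,
\[
m^{\alpha-o(1)}\le\log\gamma_G(m)\le Cm^\alpha(\log m)^2.
\]
\item[(ii)] For every step distribution $\mu$ on $G$ there is an almost surely nonconstant stationary $\mu$-harmonic function. In particular, every Cayley graph of $G$ carries one.
\end{enumerate}
\end{theorem}

\begin{proof}
Take $n_j=\max(2,\lfloor\log_2(3^j/j^2)\rfloor)$. This sequence is nondecreasing. We have $\ell_j\ge3^j/(2j^2)$ for all $j$ and $\ell_j\le3^j/j^2$ for $j\ge4$, so it is admissible. Let $G$ be its diamond group. Then (ii) follows from Theorem \ref{exist}, and the lower bound in (i) from Lemma \ref{quot} and \cite{EZ}.

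For the upper bound let $m\ge3$, and let $J$ be the least integer with $3^J\ge m^\alpha$. Then $3^J\le3m^\alpha$ and $J\le C\log m$. Using $1-\alpha\beta=\alpha$ and $2\beta<1$, we obtain
\[
\eta^{n_J}m=\ell_J^{-\beta}m\le(2J^2)^\beta m^{1-\alpha\beta}\le Cm^\alpha\log m.
\]
So Theorem \ref{growth} applies with $M\le Cm^\alpha\log m$.
\end{proof}

Before turning to the second example we recall the obstruction to integrability. It is well known; compare \cite[Lemma 5.4]{LMPU}.

\begin{prop}\label{first}
On any finitely generated group, a stationary $\mu$-harmonic function with $\ew|h(e)|<\infty$ is almost surely constant.
\end{prop}

\begin{proof}
Let $F(t)=\sqrt{1+t^2}$. Jensen's inequality gives $F(h(e))\le\sum_s\mu(s)F(h(s))$, and both sides have the same finite expectation. So equality holds almost surely. By strict convexity, $h(s)=h(e)$ for all $s$ in the support of $\mu$. Stationarity and the fact that the support generates the group finish the proof.
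\end{proof}

Even under subexponential growth, this condition can be missed by only a logarithmic factor.

\begin{theorem}\label{main2}
There is a group $G$ of intermediate growth such that, for every step distribution $\mu$ on $G$, some almost surely nonconstant stationary $\mu$-harmonic function $h$ satisfies
\[
\PP(|h(e)|>t)\le C\,\frac{(\log t)^9}{t},\qquad t\ge2.
\]
In particular $\ew|h(e)|^p<\infty$ for all $0<p<1$.
\end{theorem}

\begin{proof}
Take $n_j=\lceil4\log_2(j+1)\rceil$, so that $(j+1)^4\le\ell_j\le2(j+1)^4$. This sequence is admissible. Since $4\beta>1$, we have $j\eta^{n_j}\le j^{1-4\beta}\to0$. By Corollary \ref{inter}, the diamond group has intermediate growth.

Here $L_j\le Cj^5$ and $\varepsilon_j\le Cj^43^{-j}$. Let $h$ be given by Theorem \ref{exist}, and put $t_j=C_13^jL_j$. For $j\ge j_0$ and $t_j\le t<t_{j+1}$, estimate \eqref{tail} gives
\[
\PP(|h(e)|>t)\le Cj^43^{-j}\le Cj^9/t.
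\]
For large $t$ we have $j\le C\log t$, and the remaining values of $t$ are covered by enlarging $C$.
\end{proof}

Property (ii) of Theorem \ref{main1} passes to every finitely generated group which maps onto $G$: one pushes the step distribution forward and pulls $h$ back. Taking direct products with $G$, we see that every finitely generated group of subexponential growth embeds in a group of subexponential growth with this property. Our construction does not decide the question for $\Gr$ itself, nor for nilpotent groups which are not virtually abelian.

\begin{thebibliography}{99}

\bibitem{AW}
Aizenman, M. and Warzel, S. (2006). The canopy graph and level statistics for random operators on trees. Mathematical Physics, Analysis and Geometry \textbf{9} 291--333.

\bibitem{Bar}
Bartholdi, L. (1998). The growth of Grigorchuk's torsion group. International Mathematics Research Notices, no.~20, 1049--1054.

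\bibitem{BE}
Bartholdi, L. and Erschler, A. (2014). Imbeddings into groups of intermediate growth. Groups, Geometry, and Dynamics \textbf{8} 605--620.

\bibitem{BNZ}
Bartholdi, L., Nekrashevych, V. and Zheng, T. (2022). Growth of groups with linear Schreier graphs. {\tt arXiv:2205.01792}.

\bibitem{BR}
Bou-Rabee, A. (2026). Stationary harmonic functions on lattices are constant. {\tt arXiv:2611.39828}.

\bibitem{BCG}
Bou-Rabee, A., Cooperman, W. and Ganguly, S. (2025). Unique continuation on planar graphs. {\tt arXiv:2309.13728}.

\bibitem{BLMS}
Buhovsky, L., Logunov, A., Malinnikova, E. and Sodin, M. (2022). A discrete harmonic function bounded on a large portion of $\Z^2$ is constant. Duke Mathematical Journal \textbf{171} 1349--1378.

\bibitem{EZ}
Erschler, A. and Zheng, T. (2020). Growth of periodic Grigorchuk groups. Inventiones Mathematicae \textbf{219} 1069--1155.

\bibitem{Gri}
Grigorchuk, R. I. (1984). Degrees of growth of finitely generated groups and the theory of invariant means. Izvestiya Akademii Nauk SSSR, Seriya Matematicheskaya \textbf{48} 939--985.

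\bibitem{HLM}
Holroyd, A., Levine, L. and Murugan, M. (2017). Unpublished manuscript on Cauchy harmonic functions, Theorem 2, as cited in \cite{BR}.

\bibitem{KV}
Kaimanovich, V. A. and Vershik, A. M. (1983). Random walks on discrete groups: boundary and entropy. Annals of Probability \textbf{11} 457--490.

\bibitem{KP}
Kassabov, M. and Pak, I. (2013). Groups of oscillating intermediate growth. Annals of Mathematics \textbf{177} 1113--1145.

\bibitem{KoV}
Kotowski, M. and Vir\'ag, B. (2015). Non-Liouville groups with return probability exponent at most $1/2$. Electronic Communications in Probability \textbf{20}.

\bibitem{LMPU}
Levine, L., Murugan, M., Peres, Y. and Ugurcan, B. E. (2016). The divisible sandpile at critical density. Annales Henri Poincar\'e \textbf{17} 1677--1711.

\bibitem{LP}
Lyons, R. and Peres, Y. (2016). Probability on Trees and Networks. Cambridge University Press.

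\bibitem{Nek}
Nekrashevych, V. (2018). Palindromic subshifts and simple periodic groups of intermediate growth. Annals of Mathematics \textbf{187} 667--719.

\end{thebibliography}
\end{document}
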